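\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\nn}{\bm{n}}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\diag}{diag}

\title{On the Littlewood Conjecture for Power Series\\ with Coefficients in a Finite Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
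\noindent Davenport and Lewis showed in 1963 that the analogue of the Littlewood Conjecture for formal Laurent series fails over every infinite field. Their construction and the later explicit examples draw on an unlimited supply of coefficients. A counterexample over a finite prime field, which is still lacking, would yield one over the rationals with only finitely many distinct coefficients.\\

\noindent Two coefficients are proved to be enough in characteristic zero. Given $d\ge 2$ and two distinct integers, almost every $d$--tuple of series with these coefficients is a counterexample, and the lower limit of its Littlewood product is the largest possible. Over a larger finite set of integers, the infimum itself can be made maximal.\\

\noindent The proof shows that a random matrix of size $n$ made of $d$ Hankel blocks is singular with probability $O(\exp(-n^c))$, whatever the sizes of the blocks.
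\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Littlewood Conjecture over Function Fields}

Littlewood conjectured that $\inf_{q\ge1}q\cdot\|q\alpha\|\cdot\|q\beta\|=0$ for all real $\alpha$ and $\beta$, where $\|\cdot\|$ is the distance to the nearest integer. The problem has a counterpart over any field $\K$, in which integers are replaced with polynomials and real numbers with elements of $\K((t^{-1}))$.

For such a series $\alpha$, put $|\alpha|=2^{\deg\alpha}$, and let $\langle\alpha\rangle$ be the sum of its terms of negative degree. The \emph{Littlewood product} of $\bm\alpha=(\alpha_1,\dots,\alpha_d)$ at a nonzero polynomial $Q\in\K[t]$ is
\[
\LL_{\bm\alpha}(Q)\;=\;|Q|\cdot|\langle Q\alpha_1\rangle|\cdots|\langle Q\alpha_d\rangle|.
\]
For $d\ge2$, the analogue of the conjecture states that every $\bm\alpha$ satisfies
\begin{equation}\label{LC}\tag{LC$_d$}
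\inf_{Q\in\K[t]\setminus\{0\}}\LL_{\bm\alpha}(Q)\;=\;0.
\end{equation}
The classical case is $d=2$, and counterexamples become harder to find as $d$ grows. By linear algebra, neither the infimum nor the lower limit as $|Q|\to\infty$ can exceed $2^{-d}$.

\subsection{The State of the Art}

Davenport and Lewis~\cite{DL} disproved (LC$_2$) over every infinite field. Baker~\cite{Ba} gave the explicit counterexample $(e^{1/t},e^{2/t})$ in characteristic zero; see also Cusick~\cite{Cu}. Over the real field, further examples in every dimension come from systems of Markov functions, such as Angelesco systems~\cite{NS}. Over finite fields the problem is open, see~\cite{AB,Ho}.

Between these two situations lies the following question.
\begin{quote}
\emph{Does \eqref{LC} admit a counterexample whose coefficients take finitely many values?}
\end{quote}
A counterexample over $\F_p$ would give one over $\Q$ with coefficients in $\{0,\dots,p-1\}$, as one sees by reducing a primitive polynomial $Q\in\Z[t]$ modulo $p$.

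The known constructions do not answer this question. When coefficients are chosen one after another, the number of values to be avoided grows without bound. The explicit examples rest on differential equations or on positive measures on the real line. Both mechanisms are excluded by Szeg\H{o}'s theorem~\cite{Sz}, according to which a complex power series with finitely many distinct coefficients is either rational or has the unit circle as a natural boundary. No counterexample with finitely many coefficients appears to have been known over any field.

More is known about the $t$--adic variant of de Mathan and Teuli\'e~\cite{dMT}, which involves a single series. It fails over $\F_3$ by work of Adiceam, Nesharim and Lunnon~\cite{ANL}, and Lai and Sprang~\cite{LS} have completed its refutation in odd characteristic. Recently, C.~Shallit and J.~Shallit~\cite{SS} found a series with finitely many distinct integer coefficients whose $t$--adic constant is the largest possible.

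\subsection{The Main Theorem}

The question above is answered here in every dimension, with the least possible number of coefficients.

\begin{thm}[Counterexamples with finitely many coefficients]\label{main}
Let $d\ge2$ and let $\K$ be a field of characteristic zero.
\begin{itemize}
\item[\textbf{(i)}] Fix two distinct integers, and choose the coefficients of $\alpha_1,\dots,\alpha_d\in t^{-1}\Z[[t^{-1}]]$ independently and uniformly among them. Then, almost surely,
\[
\inf_{Q\in\K[t]\setminus\{0\}}\LL_{\bm\alpha}(Q)\;>\;0\qquad\text{and}\qquad\liminf_{|Q|\to\infty}\LL_{\bm\alpha}(Q)\;=\;2^{-d}.
\]
In particular, \eqref{LC} fails for almost all series with coefficients $0$ and $1$.
\item[\textbf{(ii)}] There exist an integer $B=B(d)$ and series $\alpha_1,\dots,\alpha_d$ with coefficients in $\{1,\dots,B\}$ such that
\[
\inf_{Q\in\K[t]\setminus\{0\}}\LL_{\bm\alpha}(Q)\;=\;2^{-d}.
\]
\end{itemize}
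\end{thm}

The theorem follows from a summable bound for the probability that a block Hankel determinant vanishes (Theorem~\ref{sing}). Each determinant is reduced modulo a large prime $p$ depending on its size. Its vanishing then means that a random walk on $\mathrm{SL}_{d+1}(\F_p((t^{-1})))/\mathrm{SL}_{d+1}(\F_p[t])$ is in the cusp at a prescribed time. The steps of the walk use only two of the $p$ available digits. The main task is to show that the walk nevertheless spreads out in a time polynomial in $\log p$.

The plan is to obtain a little dimension, to increase it step by step, and to conclude with a second moment estimate. It is borrowed from work on effective equidistribution in real homogeneous spaces, notably that of Lindenstrauss and Mohammadi~\cite{LM}, B\'enard and He~\cite{BH}, and B\'enard, He and Zhang~\cite{BHZ}. The last paper is the closest to the present one. There, the increase comes from Bourgain's projection theorem~\cite{Bo}. Here it has to be uniform in $p$, and it is obtained from an entropy calculus in the spirit of Katz and Tao~\cite{KT}, combined with Kaufman's energy argument~\cite{Ka}. Blocks that are too short for the walk to spread out are handled by Fourier analysis.

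\subsection{On the Remaining Case of Finite Fields}

Theorem~\ref{main} does not decide \eqref{LC} over a finite field, and it is essential to the proof that $p$ tends to infinity. Indeed, the reduction modulo $2$ of almost every series with coefficients $0$ and $1$ has unbounded partial quotients. Almost all of these counterexamples therefore satisfy the conjecture over $\F_2$.

\paragraph{Organisation of the paper.} Section~\ref{sec2} reduces Theorem~\ref{main} to an estimate for determinants and introduces the random walk. Section~\ref{sec3} shows that the walk rarely goes far into the cusp. Section~\ref{sec4} proves that its distribution has almost full dimension. The estimate for determinants is deduced in Section~\ref{sec5}.

\paragraph{Notations.} The set $\N$ contains $0$. For $\nn\in\N^d$, write $|\nn|=n_1+\dots+n_d$, and let $\bm1=(1,\dots,1)$. Logarithms and the Shannon entropy $\Ent$ are in base $2$. The standard properties of entropy used below can be found in~\cite{CT}. Implied constants depend on $d$ only.

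\section{Reduction of the Problem}\label{sec2}

\subsection{Block Hankel Determinants and the Littlewood Product}

Let $\xi_{i,l}$ be the coefficient of $t^{-l}$ in $\alpha_i$. For $\nn\in\N^d$, let $\HH(\nn)$ be the square matrix with entries $\xi_{i,j+l}$, whose rows are indexed by the pairs $(i,j)$ with $1\le j\le n_i$ and whose columns are indexed by $0\le l<|\nn|$. Identifying a polynomial with its vector of coefficients, one has
\begin{equation}\label{ker}
\ker\HH(\nn)=\left\{Q\;:\;\deg Q<|\nn|\ \text{ and }\ |\langle Q\alpha_i\rangle|\le2^{-n_i-1}\text{ for all }i\right\}.
\end{equation}
The multi--index $\nn$ is \emph{normal} if $\det\HH(\nn)\ne0$.

\begin{thm}[Random multi--indices are normal]\label{sing}
Let $d\ge1$ and $\delta\neq0$ be integers. Assume that $\xi_{i,l}=c_{i,l}+\delta\,\varepsilon_{i,l}$, where the $c_{i,l}$ are fixed integers and the $\varepsilon_{i,l}$ are independent and uniform in $\{0,1\}$. Then, for every $\nn\in\N^d$,
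\[
\PP\left(\det\HH(\nn)=0\right)\;\le\;C\exp\left(-|\nn|^{c}\right),
\]
where $c=25^{-d}$ and where $C$ depends only on $d$ and $\delta$.
\end{thm}

The following observation will be used twice.

\begin{lem}[Generic nonvanishing]\label{generic}
Let $U$ be a space of polynomials of dimension $r$ over a field, and let $r_1+\dots+r_q=r$. Given linear forms $\theta_1,\dots,\theta_q$ on $U+tU+\dots+t^{r-1}U$, consider the determinant of the $r$ forms $Q\mapsto\theta_i(t^jQ)$ on $U$, where $0\le j<r_i$. It is a nonzero polynomial of degree $r$ in $(\theta_1,\dots,\theta_q)$.
\end{lem}

\begin{proof}
Over the algebraic closure, choose $r$ points at which the evaluations are linearly independent on $U$. Split them into groups of sizes $r_i$, and let $\theta_i$ be the sum of the evaluations in the $i^{\text{th}}$ group. By the Vandermonde determinant, the forms $\theta_i(t^j\,\cdot\,)$ span the same space as these evaluations.
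\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{sing}]
\textbf{(i)} By the Borel--Cantelli Lemma, there is almost surely an $n_0$ such that every $\nn$ with $|\nn|>n_0$ is normal. Let $Q\ne0$. By~\eqref{ker}, none of the $\langle Q\alpha_i\rangle$ vanishes. Define $\nn$ by $|\langle Q\alpha_i\rangle|=2^{-n_i-1}$, so that
\[
\LL_{\bm\alpha}(Q)=2^{\deg Q-|\nn|-d}.
\]
This is at least $2^{-d}$ unless $\deg Q<|\nn|$. In that case $\nn$ is not normal, so $\deg Q<n_0$ and $\LL_{\bm\alpha}(Q)\ge2^{-n_0-d}$.

Conversely, the $|\nn|$ linear conditions $|\langle Q\alpha_i\rangle|\le2^{-n_i-1}$ always have a nonzero solution of degree at most $|\nn|$. When $\nn$ is normal, its degree is exactly $|\nn|$. Hence the lower limit is $2^{-d}$.

\textbf{(ii)} Take $B$ even and the $\xi_{i,l}$ independent and uniform in $\{1,\dots,B\}$. Conditionally on the integers $\lceil\xi_{i,l}/2\rceil$, Theorem~\ref{sing} applies with $\delta=1$. Together with Lemma~\ref{generic} and the Schwartz--Zippel Lemma, it shows that some multi--index fails to be normal with probability at most
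\[
\sum_{\nn\in\N^d}\min\left\{|\nn|/B,\;C\exp(-|\nn|^c)\right\}.
\]
This tends to $0$ as $B\to\infty$. For large $B$, the argument of (i) thus applies to some $\bm\alpha$ with $n_0=0$.
\end{proof}

\subsection{A Random Walk on Lattices modulo a Prime}\label{setup}

Until Section~\ref{caseB}, fix $d\ge1$ and a multiple $N$ of $2(d+1)$ which is large in terms of $d$. Fix a prime $p$ with $2^N<p<2^{N+1}$, and set
\begin{gather*}
\ell=\log p,\qquad k=d+2,\qquad D=dk,\qquad h_0=\frac1{100(d+1)^2},\qquad\rho=2^{-N^9},\\
s=N^{11},\qquad s'=N^{12},\qquad\kappa=N^{13},\qquad M=N^{15},\qquad J=N^{17}.
\end{gather*}
All multi--indices are assumed to satisfy $|\nn|\le2^N$.

Let $x=t^{-1}$, $F=\F_p((x))$ and $\OO=\F_p[[x]]$. The valuation $v$ of a vector or matrix is the least $x$--adic valuation of its entries. Put $K_0=\mathrm{SL}_{d+1}(\OO)$, and let $K_j$ be its subgroup of matrices congruent to $1$ modulo $x^j$. The index of $K_j$ is at most $p^{Dj}$.

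A \emph{lattice} is a set $g\,\F_p[t]^{d+1}$ with $g\in\mathrm{SL}_{d+1}(F)$. A \emph{cell of level $j$} is a $K_j$--orbit of lattices. By reduction theory~\cite{Ma}, every lattice can be written as
\begin{equation}\label{red}
\Lambda=\omega\cdot\diag(x^{\delta_1},\dots,x^{\delta_{d+1}})\,\F_p[t]^{d+1},\qquad\omega\in K_0,\quad\delta_1\ge\dots\ge\delta_{d+1},\quad\sum_i\delta_i=0.
\end{equation}
Its \emph{depth} $\dep(\Lambda)=\delta_1\ge0$ is the largest valuation of a nonzero vector of $\Lambda$. One has $\delta_{d+1}\ge-d\delta_1$ and
\begin{equation}\label{count}
\#\{w\in\Lambda:v(w)\ge e\}=\prod_ip^{\max\{0,\,1+\delta_i-e\}}.
\end{equation}
Furthermore,
\begin{equation}\label{free}
\dep(\Lambda)\le s\quad\Longrightarrow\quad\text{the stabiliser of $\Lambda$ in $K_{s'}$ is trivial.}
\end{equation}
Indeed, if $g$ lies in this stabiliser, then $g-1$ sends each vector of the basis in~\eqref{red} to a vector of $\Lambda$ of valuation at least $s'-ds>s$, hence to $0$.

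For $\beta\in F^d$ and $\nn\in\N^d$, let
\[
u(\beta)=\begin{pmatrix}I_d&\beta\\0&1\end{pmatrix},\qquad a_{\nn}=\diag\left(x^{-n_1},\dots,x^{-n_d},x^{|\nn|}\right),\qquad a=a_{\bm1}.
\]
Thus $a\,u(\beta)\,a^{-1}=u(x^{-d-1}\beta)$. A \emph{Bernoulli vector of length $n$} is a random vector $\sum_{0\le l<n}(c_l+\varepsilon_l)x^l$, where the $c_l\in\F_p^d$ are fixed and the $\varepsilon_l$ are independent and uniform in $\{0,1\}^d$.

Take now $\alpha_i=\sum_{l\ge0}\xi_{i,l}x^l\in\OO$, where $\xi_{i,l}=c_{i,l}+\varepsilon_{i,l}$ with fixed $c_{i,l}\in\F_p$. The constant terms are added for convenience and do not affect $\HH(\nn)$. Let $\bm\alpha^{[\nn]}$ be obtained by keeping the terms of $\alpha_i$ with $l<|\nn|+n_i$, and set
\[
\Lambda_{\nn}=a_{\nn}\,u(\bm\alpha^{[\nn]})\,\F_p[t]^{d+1}.
\]
The discarded terms give
\begin{equation}\label{tail}
a_{\nn}\,u(\bm\alpha)\,\F_p[t]^{d+1}\in u(\OO^d)\,\Lambda_{\nn}.
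\end{equation}
It then follows from~\eqref{ker} that, over $\F_p$,
\begin{equation}\label{dict}
\det\HH(\nn)=0\quad\Longleftrightarrow\quad\dep(\Lambda_{\nn})>0.
\end{equation}
Finally, for every $m\ge0$,
\begin{equation}\label{walk}
\Lambda_{\nn+m\bm1}=a^mu(\beta)\,\Lambda_{\nn},
\end{equation}
where $\beta$ is a Bernoulli vector of length $(d+1)m$ independent of $\Lambda_{\nn}$.

\section{Recurrence of the Random Walk}\label{sec3}

The next statement is an ultrametric form of the height function argument of Eskin, Margulis and Mozes~\cite{EMM}.

\begin{prop}[Recurrence]\label{rec}
For every $\nn$, one has $\PP(\dep(\Lambda_{\nn})>s)\le\rho$.
\end{prop}

\begin{proof}
It suffices to find a constant $C_d$ such that, for all integers $T\ge1$,
\begin{equation}\label{recT}
\PP\left(\dep(\Lambda_{\nn})>C_dT\right)\le d\,|\nn|\,2^{-T}.
\end{equation}

\paragraph{$\bullet$} Fix a lattice $\Lambda$. For $1\le r\le d$, call a nonzero $w\in\bigwedge^r\Lambda$ \emph{dominant} if every element of $\bigwedge^r\Lambda$ of valuation at least $v(w)$ is proportional to $w$. For each $r$, the dominant vectors span at most one line. Let $g=a^Tu(\beta)$, with $\beta$ as in~\eqref{walk}. Call the step from $\Lambda$ to $g\Lambda$ \emph{bad} if $v(gw)>v(w)$ for some dominant $w$.

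A step is bad with probability at most $d\,2^{-T}$. To see this, scale $w$ so that $v(w)=0$, and write $w=w_++e_{d+1}\wedge w_-$ with $w_+\in\bigwedge^rF^d$ and $w_-\in\bigwedge^{r-1}F^d$. If $v(gw)>0$, then $v(w_++\beta\wedge w_-)>rT$. This forces some coordinate of $w_-$ to be a unit. As $r-1<d$, some coordinate of $\beta$ is then determined modulo $x^T$ by the others.

\paragraph{$\bullet$} With the notation of~\eqref{red}, put
\[
f(\Lambda)=\max_{0\le r\le d+1}\big(\delta_1+\dots+\delta_r-(d+1)T\,r(d+1-r)\big)\;\ge\;0.
\]
A step which is not bad does not increase $f$. Indeed, assume that $f(g\Lambda)>0$. Then the maximum for $g\Lambda$ is attained at some $1\le r\le d$, and comparison with $r\pm1$ shows that the exponents of $g\Lambda$ satisfy $\delta_r-\delta_{r+1}\ge2(d+1)T$. Let $w'\in\bigwedge^rg\Lambda$ have the largest valuation $\delta_1+\dots+\delta_r$. Every element not proportional to $w'$ has valuation at most $v(w')-2(d+1)T$. Since $g^{-1}$ changes valuations by at most $dT$, the vector $g^{-1}w'$ is dominant. Hence $v(w')\le v(g^{-1}w')$, and so $f(g\Lambda)\le f(\Lambda)$.

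\paragraph{$\bullet$} Argue now by induction on $d$, the case $d=0$ being trivial. Assume that $n_d$ is the least entry of $\nn$, and let $\nn'=\nn-n_d\bm1$. In the lattice $a_{\nn'}u(\bm\alpha)\F_p[t]^{d+1}$, a nonzero vector of positive valuation has a nonzero last coordinate. Deleting its $d^{\text{th}}$ coordinate shows that $\dep(\Lambda_{\nn'})$ is at most the depth attached to $\alpha_1,\dots,\alpha_{d-1}$ and $(n'_1,\dots,n'_{d-1})$.

Go from $\nn'$ to $\nn$ by one step of size less than $T$, which changes the depth by at most $dT$, and then by at most $n_d$ steps of size $T$. Since
\[
\dep(\Lambda)-d(d+1)T\le f(\Lambda)\le d\cdot\dep(\Lambda),
\]
a union bound over the bad steps gives~\eqref{recT}.
\end{proof}

\begin{coro}[Initial dimension]\label{init}
Let $j\ge3M$ and $\min_in_i\ge j$. If $A$ is a union of at most $2^{h_0j}$ cells of level $j$, then $\PP(\Lambda_{\nn}\in A)\le2\rho$.
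\end{coro}

\begin{proof}
Let $m=\lfloor j/(2d+2)\rfloor$ and $n=(d+1)m$, so that $a^{-m}K_ja^m\subset K_n$. Condition on $\Lambda=\Lambda_{\nn-m\bm1}$, and assume that its depth is at most $s$.

Suppose that $\beta\equiv\beta'\pmod{x^{s'}}$ and that $a^mu(\beta)\Lambda$ and $a^mu(\beta')\Lambda$ lie in the same cell of level $j$. Then $\Lambda$ is fixed by a matrix congruent to $u(\beta'-\beta)$ modulo $x^n$. By~\eqref{free}, $\beta\equiv\beta'\pmod{x^n}$. Each cell of level $j$ therefore has conditional probability at most $2^{-d(n-s')}\le2^{-j/3}$. Proposition~\ref{rec} gives $\PP(\Lambda_{\nn}\in A)\le\rho+2^{-j/4}\le2\rho$.
\end{proof}

\section{Growth of the Dimension}\label{sec4}

\subsection{Preliminaries}

If a random variable $Y$ is a function of $U$ and also a function of $U'$, then the submodularity of entropy gives
\begin{equation}\label{sub}
\Ent(Y)\le\Ent(U)+\Ent(U')-\Ent(U,U').
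\end{equation}
The first lemma uses this to carry out the classical projective constructions of sums and products.

\begin{lem}[Sums and products of slopes]\label{ring}
Let $\eta$ be a real number, and let $X_1,\dots,X_k$ be random elements of a finite abelian group such that, for all $i\ne j$,
\[
\Ent(X_i)\le\eta+O(\kappa),\qquad\Ent(X_i+X_j)\le\eta+O(\kappa),\qquad\Ent(X_1,\dots,X_k)\ge k\eta-O(\kappa).
\]
For an endomorphism $\lambda$ of the group, put $\Delta_{ij}(\lambda)=\Ent(X_i+\lambda X_j)-\eta$ and $\Delta(\lambda)=\max_{i\ne j}\Delta_{ij}(\lambda)$. Then:
\begin{itemize}
\item[\textbf{(a)}] $\Delta(\lambda)\le\Delta_{ij}(\lambda)+O(\kappa)$ for all $i\ne j$;
\item[\textbf{(b)}] $\Ent(X_1+\lambda_2X_2+\dots+\lambda_jX_j)\le\eta+\Delta(\lambda_2)+\dots+\Delta(\lambda_j)+O(\kappa)$ for $j\le k$;
\item[\textbf{(c)}] both $\Delta(\lambda\mu)$ and $\Delta(\lambda+\mu)$ are at most $\Delta(\lambda)+\Delta(\mu)+O(\kappa)$.
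\end{itemize}
\end{lem}

\begin{proof}
Any $r$ of the variables $X_i$ have joint entropy $r\eta+O(\kappa)$. For distinct $i,j,l$, the variable $X_i-\lambda\mu X_l$ is a function of $(X_i+\lambda X_j,\,X_j+\mu X_l)$ and of $(X_i,X_l)$. Together these determine $X_i,X_j,X_l$, so~\eqref{sub} gives
\[
\Delta_{il}(-\lambda\mu)\le\Delta_{ij}(\lambda)+\Delta_{jl}(\mu)+O(\kappa).
\]
The choice $\lambda=\mu=1$ yields $\Delta(-1)\le O(\kappa)$. The choices $\mu=-1$ and $\lambda=-1$ then allow either index to be changed at a cost $O(\kappa)$. Since $k\ge3$, this proves (a). The choice $\mu=1$ changes the sign, and the bound for products in (c) follows.

Let $W_j$ be the sum in (b). It is a function of $(W_{j-1},X_j)$ and of $(X_1+\lambda_jX_j,X_2,\dots,X_{j-1})$, which together determine $X_1,\dots,X_j$. Hence $\Ent(W_j)\le\Ent(W_{j-1})+\Delta(\lambda_j)+O(\kappa)$, which proves (b).

Finally, $X_1+(\lambda+\mu)X_2$ is a function of $(X_1+\lambda X_2+\mu X_3,\,X_3-X_2)$ and of $(X_1,X_2)$. One more application of~\eqref{sub} gives the bound for sums.
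\end{proof}

Let $\mathfrak g=\mathfrak{sl}_{d+1}$, which has dimension $D$. Write its elements in blocks of sizes $d$ and $1$. For $V=\left(\begin{smallmatrix}A&b\\c^T&e\end{smallmatrix}\right)\in\mathfrak g$, the upper right block of $u(\beta)Vu(-\beta)$ is
\[
q_V(\beta)=b+(e-A)\beta-(c^T\beta)\beta.
\]
These maps are the \emph{projective vector fields}. In characteristic zero, they include every map $\beta\mapsto f(\beta)(z-\beta)$ with $f$ an affine function and $z$ a fixed point. Let $\mathfrak n\subset\mathfrak g$ consist of the matrices supported in the lower left block, and put $\mathfrak n_\beta=u(-\beta)\,\mathfrak n\,u(\beta)$.

\begin{lem}[Interpolation of projective vector fields]\label{geom}
Let $\beta_0,\dots,\beta_k$ be points of the affine $d$--space over a field of characteristic zero, any $d+1$ of which are affinely independent.
\begin{itemize}
\item[\textbf{(a)}] For every set $I$ of $k$ indices, the map $V\mapsto(q_V(\beta_i))_{i\in I}$ is bijective, and $\mathfrak g=\bigoplus_{i\in I}\mathfrak n_{\beta_i}$.
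\item[\textbf{(b)}] Define $d\times d$ matrices $L_i(\gamma)$, polynomial in $\gamma$, by $q_V(\gamma)=\sum_{i=1}^kL_i(\gamma)q_V(\beta_i)$. Then each $L_i(\beta_0)$ is invertible.
\item[\textbf{(c)}] Put $E_i(\gamma)=L_i(\gamma)L_i(\beta_0)^{-1}$ and $\sigma_j=E_k^{-1}E_j$. The map
\[
S(\gamma_1,\dots,\gamma_{d+1})=\sigma_1(\gamma_1)+\dots+\sigma_{d+1}(\gamma_{d+1}),
\]
with values in the $d\times d$ matrices, has a surjective differential at $(\beta_0,\dots,\beta_0)$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{(a)} One has $q_V(\beta)=0$ exactly when $(-\beta,1)$ is an eigenvector of $V$. A matrix with $d+2$ eigenvectors in general position is scalar, and hence zero if it is traceless. The map is thus injective, and it is bijective by dimension. For the trace form, the annihilator of $\mathfrak n_\beta$ is $\{V:q_V(\beta)=0\}$, so the second claim follows by duality.

\textbf{(b)} If $L_i(\beta_0)y=0$, then the field $\gamma\mapsto L_i(\gamma)y$ vanishes at $k$ of the points. It is therefore zero, and so is its value $y$ at $\beta_i$.

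\textbf{(c)} Let $y_l=\beta_l-\beta_0$ for $1\le l\le k$. For $l\ne i$, let $f_{il}$ be the affine function which equals $1$ at $\beta_0$ and vanishes at the $d$ points $\beta_{l'}$ with $l'\notin\{0,i,l\}$. By (a),
\[
E_i(\gamma)y_l=f_{il}(\gamma)(\beta_l-\gamma),
\]
since both fields agree at all the points other than $\beta_i$.

Fix $j\le d+1$. At $\beta_0$, the differential of $\sigma_j$ equals that of $E_j-E_k$. In the direction $z$, it thus multiplies each $y_l$ with $l\notin\{j,k\}$ by $\varphi_{jl}(z)$, where $\varphi_{jl}$ is the linear part of $f_{jl}-f_{kl}$. This affine function vanishes at $\beta_0$ and at the $\beta_{l'}$ with $l'\notin\{j,k,l\}$, but not at $\beta_j$. So $\varphi_{jl}$ is a nonzero form which kills the $y_{l'}$ with $l'\notin\{j,k,l\}$. In particular $\varphi_{jl}(y_l)\ne0$.

Taking $z=y_l$ shows that the image of the differential contains the rank one map $y\mapsto\varphi_{jl}(y)\,y_l$. For fixed $l\le d+1$, the forms $\varphi_{jl}$ with $j\le d+1$ and $j\ne l$ are, up to scalars, the basis dual to the corresponding vectors $y_j$. These rank one maps therefore span all matrices.
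\end{proof}

Apply the lemma to points whose coordinates are indeterminates over $\Q$. Select $d^2$ of the coordinates of $(\gamma_1,\dots,\gamma_{d+1})$ so that the corresponding part $\mathcal J$ of the differential in (c) is invertible. Let $\Pi$ be a nonconstant integer polynomial in $\beta_0,\dots,\beta_k$, depending only on $d$, which is a common denominator for the following objects:
\begin{itemize}
\item the inverses of the maps in (a), and the projections of the direct sums in (a);
\item the coefficients of the $L_i$ and of the $E_i$;
\item the matrices $L_i(\beta_0)^{-1}$ and $\mathcal J^{-1}$.
\end{itemize}
As $N$ is large, $\Pi$ is nonzero modulo $p$. Call a tuple $(\beta_0,\dots,\beta_k)$ of points of $\OO^d$ \emph{separated} if $v(\Pi(\beta_0,\dots,\beta_k))\le s$. All the listed objects then specialise to matrices with entries in $x^{-s}\OO$.

\begin{lem}[Separation]\label{sep}
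A tuple of independent Bernoulli vectors of length $M$ fails to be separated with probability $O(2^{-s/\deg\Pi})$.
\end{lem}

\begin{proof}
Let $y\le M$. A nonzero polynomial of degree $r$ over $\F_p$, evaluated at the coordinates of these vectors, has valuation greater than $ry$ with probability at most $r2^{-y}$. This follows by induction on the number of variables. One applies the induction hypothesis to the leading coefficient in the last variable $b$, and factors over the algebraic closure of $F$. Each root $z$ satisfies $\PP(v(b-z)>y)\le2^{-y}$.
\end{proof}

Let $\beta_0$ be a value of a Bernoulli vector of length $M$. A \emph{perturbation} of $\beta_0$ is obtained by keeping its coefficients of $x^l$ for $l<s'$ and resampling the others.

\begin{lem}[An almost uniform slope]\label{unif}
Fix a separated tuple, and let the $\gamma_{b,j}$ be independent perturbations of $\beta_0$. Then every $E_i(\gamma_{b,j})$ is congruent to $1$ modulo $x$. Furthermore, the matrix
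\begin{equation}\label{lambda}
\lambda=\sum_{b=0}^{2N-1}2^b\,S(\gamma_{b,1},\dots,\gamma_{b,d+1})
\end{equation}
satisfies $\PP(\lambda\equiv z\bmod x^n)\le2p^{-d^2(n-2s')}$ for every matrix $z$ and every $n\le M$.
\end{lem}

\begin{proof}
On the ball $\beta_0+x^{s'}\OO^d$ one has $E_i\equiv1\pmod{x^{s'-s}}$. For $\gamma,\gamma'$ in this ball,
\[
\sigma_j(\gamma)-\sigma_j(\gamma')=E_k(\gamma)^{-1}\Big(E_j(\gamma)-E_j(\gamma')-\big(E_k(\gamma)-E_k(\gamma')\big)\sigma_j(\gamma')\Big).
\]
This differs from the differential of $\sigma_j$ at $\beta_0$, applied to $\gamma-\gamma'$, by a matrix of valuation at least $v(\gamma-\gamma')+s'-2s$.

Condition on the coordinates which were not selected, and view $\widetilde S=\mathcal J^{-1}S$ as a function of the vector $y\in\OO^{d^2}$ of selected coordinates. As $s'>3s$, one has for $y\neq y'$
\[
v\big(\widetilde S(y)-\widetilde S(y')-(y-y')\big)>v(y-y').
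\]
Thus, for $l\ge s'$, the coefficient of $x^l$ in $\widetilde S(y)$ is that of $y$ plus a function of the earlier coefficients of $y$.

Given all earlier coefficients, the coefficient of $x^l$ in $\mathcal J^{-1}\lambda$ is therefore, for $s'\le l<M$, a translate of the reduction modulo $p$ of a uniform element of $\{0,\dots,4^N-1\}^{d^2}$. It takes any given value with probability at most $(p^{-1}+4^{-N})^{d^2}$. The congruence $\lambda\equiv z\pmod{x^n}$ prescribes these coefficients for $s'\le l<n-s$. It remains to note that $(1+p4^{-N})^{d^2M}\le2$.
\end{proof}

\subsection{The Increment and some of its Consequences}

\begin{prop}[Dimension increment]\label{incr}
Let $j\ge3M$, let $\phi$ be a real number and let $h_0\le h\le D\ell-h_0$. Let $\nu$ be a finitely supported measure of mass at most $1$ on the lattices of depth at most $s$. Assume that
\begin{equation}\label{hyp}
\nu(\CC)\le2^{-\phi-h(l-j)}\qquad\text{for every cell $\CC$ of level $l$ with $|l-j|\le M$.}
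\end{equation}
Let $A$ be a union of at most $2^{\phi+\kappa}$ cells of level $j$. Let $\beta$ be a Bernoulli vector of length $M$, and put $g_\beta=a^{M/(d+1)}u(\beta)$. Then
\[
\EE\,\nu\big(g_\beta^{-1}A\big)\le\rho.
\]
\end{prop}

The proof is given in Section~\ref{proofincr}. Iterating the proposition turns the small dimension of Corollary~\ref{init} into almost full dimension at the level $J$.

\begin{coro}[Almost full dimension]\label{full}
Assume that $\min_in_i\ge N^{24}/2$. If $A$ is a union of at most $p^{DJ}2^{-2h_0J}$ cells of level $J$, then $\PP(\Lambda_{\nn}\in A)\le4^{-N}$.
\end{coro}

\begin{proof}
Let $R=N^8$ and $L=N^{19}$. Define $\psi(y)$ to be $y$ for $y\le0$, to be $y-y^2/(2L)$ for $0\le y\le L$, and to be $L/2$ for $y\ge L$. For $0\le i\le R$, set
\[
\phi_i(j)=h_0(j-3M)+\frac iR\,(D\ell-2h_0)\,\psi(j-3M).
\]
The derivative of $\phi_i$ lies between $h_0$ and $D\ell-h_0$. Both $\ell M^2/L$ and $\ell L/R$ are $O(N^{12})$. Hence, for $j\ge3M$ and $|l-j|\le M$,
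\begin{equation}\label{barrier}
\phi_i(l)\ge\phi_i(j)+\phi_i'(j)(l-j)-\kappa/2\qquad\text{and}\qquad\phi_{i+1}(j)\le\phi_i(j)+\kappa/2.
\end{equation}

Let $\nu_i$ be the law of $\Lambda_{\nn-m_i\bm1}$, where $m_i=(R-i)M/(d+1)$. The following claim is proved by induction on $i$:
\begin{quote}
\emph{for $j\le J+(R-i)M$, every union of at most $2^{\phi_i(j)}$ cells of level $j$ has $\nu_i$--measure at most $\epsilon_i:=(3M)^{i+1}\rho$.}
\end{quote}
For $j<3M$ one has $\phi_i(j)<0$, and the union is empty. For $i=0$, the claim follows from Corollary~\ref{init}.

Assume the claim for $i$, and let $3M\le j\le J+(R-i-1)M$. Remove from $\nu_i$ the lattices of depth greater than $s$. For each $l$ with $|l-j|\le M$, remove also the cells of level $l$ of mass greater than $2^{-\phi_i(l)}$. The mass removed is at most $\rho+(2M+1)\epsilon_i$. By~\eqref{barrier}, the remaining measure satisfies~\eqref{hyp} with $\phi=\phi_i(j)-\kappa/2$ and $h=\phi_i'(j)$, and $\phi_{i+1}(j)\le\phi+\kappa$. Proposition~\ref{incr} and~\eqref{walk} give the claim for $i+1$, since $(2M+1)\epsilon_i+2\rho\le\epsilon_{i+1}$.

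Finally, $\epsilon_R\le4^{-N}$ and $\phi_R(J)\ge(D\ell-h_0)J-O(N^{16})\ge D\ell J-2h_0J$.
\end{proof}

\begin{coro}[Comparison with the Haar measure]\label{haar}
Assume that $\min_in_i\ge N^{24}/2$. Let $\mathcal E$ be a union of cells of level $J$. Assume that, for every lattice $\Lambda$ of depth at most $s$, the set of $\omega\in K_0$ with $\omega\Lambda\in\mathcal E$ has Haar probability at most $2^{-3h_0J}$. Then $\PP(\Lambda_{\nn}\in\mathcal E)\le2^{-N}$.
\end{coro}

\begin{proof}
By~\eqref{red}, the lattices of depth at most $s$ form $O(s^{d+1})$ orbits under $K_0$. Each orbit contains at most $p^{DJ}2^{-3h_0J}$ cells of $\mathcal E$. Apply Corollary~\ref{full} and Proposition~\ref{rec}.
\end{proof}

\subsection{Entropy Calculations}\label{proofincr}

\begin{proof}[Proof of Proposition~\ref{incr}]
Assume for a contradiction that $\EE\,\nu(g_\beta^{-1}A)>\rho$. A random linear form is constructed which has large entropy because it is almost uniformly distributed. Lemma~\ref{ring} then shows that its entropy is small.

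\paragraph{$\bullet$ Local coordinates.} Choose a base point in each cell of level $j-M$ meeting the support of $\nu$. By~\eqref{free}, a lattice in such a cell is the image of the base point under a unique matrix $1+x^{j-M}V\in K_{j-M}$. As $j-M\ge2M$, the matrix $V$ is traceless modulo $x^{2M}$, and multiplication in $K_{j-M}$ corresponds to addition modulo $x^{2M}$. Write
\[
V\equiv V_1+x^Mw\pmod{x^{2M}},
\]
where the entries of $V_1$ have degree less than $M$ in $x$, and where $w\in\mathfrak g(\OO/x^M)$.

Let $\CC_0,\CC_1,\CC_2$ be the cells of levels $j-M$, $j$, $j+M$ containing the lattice. Knowing $\CC_1$ amounts to knowing $(\CC_0,V_1)$, and knowing $\CC_2$ amounts to knowing $(\CC_1,w)$.

The group $g_\beta^{-1}K_jg_\beta$ is contained in $K_{j-M}$. Its elements $1+x^{j-M}V'$ satisfy $V'\in\mathfrak n_\beta$ modulo $x^M$ and $q_{V'}(\beta)\equiv0\pmod{x^{2M}}$. Consequently, the cell of level $j$ containing $g_\beta\Lambda$ determines the following data of $\Lambda$:
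\begin{equation}\label{data}
\CC_0,\qquad V_1\bmod(\mathfrak n_\beta,x^M),\qquad q_V(\beta)\bmod x^{2M}.
\end{equation}

\paragraph{$\bullet$ A random linear form.} Let $\beta_0,\dots,\beta_k$ be independent copies of $\beta$. Given $\beta_0$, take $2N(d+1)(k-1)$ independent perturbations of it. Denote by $\mathcal T$ the family of all these $O(N)$ vectors.

When $(\beta_0,\dots,\beta_k)$ is separated, use disjoint groups of the perturbations to form matrices $\lambda_2,\dots,\lambda_k$ as in~\eqref{lambda}. Define functions of the lattice, with values in $(\OO/x^M)^d$, by
\[
X_i=x^sL_i(\beta_0)\,q_w(\beta_i)\quad(1\le i\le k),\qquad W=X_1+\lambda_2X_2+\dots+\lambda_kX_k.
\]
Then $x^{3s}w$ is an $\OO$--linear function of $(X_1,\dots,X_k)$. Moreover, if $\gamma$ is $\beta_0$ or one of its perturbations,
\begin{equation}\label{interp}
x^sq_w(\gamma)=\sum_{i=1}^kE_i(\gamma)X_i.
\end{equation}

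Let $\Omega$ be the $\nu\otimes\nu$--measure of the pairs of lattices having the same $\CC_1$ and the same $W$. It is claimed that, given a separated tuple $(\beta_0,\dots,\beta_k)$,
\begin{equation}\label{energy}
\EE\,\Omega\le2^{-\phi-M\min\{h,\,d\ell\}+O(\kappa)}.
\end{equation}

Consider two lattices with the same $\CC_1$ and with $v(w-w')=e$, where $0\le e\le M$ and $v(0)=M$. By~\eqref{hyp}, such pairs have measure at most $2^{-\phi-he}$. The differences $Y_i=X_i-X_i'$ have least valuation $\mu\le e+3s$. Assume that $\mu<M$. The equality $W=W'$ is then possible only if $v(Y_i)=\mu$ for some $i\ge2$. Given the other matrices, it prescribes $\lambda_iY_i$, which leaves at most $p^{(d^2-d)(M-\mu)}$ values for $\lambda_i$ modulo $x^{M-\mu}$. Lemma~\ref{unif} gives
\[
\PP(W=W')\le2^{-d\ell(M-e)+O(\kappa)}.
\]
This bound is trivial when $\mu=M$. Summing over $e$ proves~\eqref{energy}.

\paragraph{$\bullet$ Choice of the family.} Let $B=\bigcap_{\gamma\in\mathcal T}g_\gamma^{-1}A$. The vector $\beta_0$ and its perturbations are independent and identically distributed given their first $s'$ coefficients. By Jensen's inequality, every lattice $\Lambda$ thus satisfies $\PP(\Lambda\in B)\ge\PP(g_\beta\Lambda\in A)^{\#\mathcal T}$. A second application of the same inequality gives
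\[
\EE\,\nu(B)\ge\rho^{\#\mathcal T}\ge2^{-O(N^{10})}.
\]
By Lemma~\ref{sep}, the probability that the tuple is not separated is much smaller than this. So is the probability that $\Omega$ exceeds $2^s$ times the bound~\eqref{energy}. One may therefore fix a value of $\mathcal T$ for which the tuple is separated and
\begin{equation}\label{choice}
\nu(B)\ge2^{-s},\qquad\Omega\le2^{-\phi-M\min\{h,\,d\ell\}+O(\kappa)}.
\end{equation}

From now on, entropies refer to a random lattice drawn from $\nu$ conditioned on $B$. Two independent copies of a random variable $U$ coincide with probability at least $2^{-\Ent(U)}$. Hence~\eqref{choice} implies that
\begin{equation}\label{lower}
\Ent(\CC_1,W)\ge\phi+M\min\{h,d\ell\}-O(\kappa).
\end{equation}
With $H_i=\Ent(\CC_i)$, hypothesis~\eqref{hyp} also gives
\begin{equation}\label{Hi}
H_0\ge\phi-hM-s,\qquad H_1\ge\phi-s,\qquad H_2\ge\phi+hM-s.
\end{equation}

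\paragraph{$\bullet$ The entropy in each direction.} For $\gamma\in\mathcal T$, put
\[
e_1(\gamma)=\Ent\big(V_1\bmod(\mathfrak n_\gamma,x^M)\;\big|\;\CC_0\big),\qquad e_2(\gamma)=\Ent\big(q_w(\gamma)\;\big|\;\CC_1\big).
\]
Since $g_\gamma B\subset A$, the data~\eqref{data} attached to $\gamma$ take at most $2^{\phi+\kappa}$ values. The first two of them are functions of $\CC_1$. By the chain rule,
\begin{equation}\label{chain}
H_0+e_1(\gamma)+e_2(\gamma)\le\phi+\kappa.
\end{equation}

Let $I$ consist of $k$ members of a separated tuple taken from $\mathcal T$. The values $q_w(\gamma)$ with $\gamma\in I$ determine $x^sw$, so
\begin{equation}\label{e2}
\sum_{\gamma\in I}e_2(\gamma)\ge H_2-H_1-O(\kappa).
\end{equation}
Next, multiply by $x^s$ the $k$ projections of the decomposition $\mathfrak g=\bigoplus_{\gamma\in I}\mathfrak n_\gamma$, and apply them to $V_1$ modulo $x^M$. The resulting $k$ components add up to $x^sV_1$. The class of $V_1$ modulo $(\mathfrak n_\gamma,x^M)$ determines all of them except the one indexed by $\gamma$. Han's inequality states that the entropies of the $k$ subfamilies of size $k-1$ add up to at least $k-1$ times the joint entropy. Thus
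\begin{equation}\label{e1}
\sum_{\gamma\in I}e_1(\gamma)\ge(k-1)(H_1-H_0)-O(\kappa).
\end{equation}

Summing~\eqref{chain} over $I$, and using~\eqref{e1} and then~\eqref{Hi}, one obtains
\[
\sum_{\gamma\in I}e_2(\gamma)\;\le\;k\phi-H_0-(k-1)H_1+O(\kappa)\;\le\;hM+O(\kappa).
\]
Together with~\eqref{e2}, the first inequality gives $H_0+(k-2)H_1+H_2\le k\phi+O(\kappa)$. As $k\ge3$, comparison with~\eqref{Hi} and~\eqref{e2} yields
\begin{equation}\label{tight}
H_1=\phi+O(\kappa),\qquad H_2-H_1=hM+O(\kappa),\qquad\sum_{\gamma\in I}e_2(\gamma)=hM+O(\kappa).
\end{equation}

The last relation holds for any $k$ of the $k+1$ members of a separated tuple. It therefore determines each term up to $O(\kappa)$. The tuple $(\beta_0,\dots,\beta_k)$ remains separated when $\beta_0$ is replaced with a perturbation, because $s'>s$. Consequently, with $\eta:=hM/k$,
\begin{equation}\label{each}
e_2(\gamma)=\eta+O(\kappa)\qquad\text{for every }\gamma\in\mathcal T.
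\end{equation}

\paragraph{$\bullet$ The contradiction.} In this last step, the entropies of the $X_i$ and of their combinations are conditional on $\CC_1$. Inequality~\eqref{sub}, and hence Lemma~\ref{ring}, hold equally for conditional entropies.

By~\eqref{tight} and~\eqref{each}, each $X_i$ has entropy at most $\eta+O(\kappa)$, and their joint entropy is at least $k\eta-O(\kappa)$. Let $\gamma$ be $\beta_0$ or one of its perturbations, and let $i\ne i'$. By~\eqref{interp}, the variable
\[
X_i+E_i(\gamma)^{-1}E_{i'}(\gamma)X_{i'}
\]
is a function of $q_w(\gamma)$ and the $k-2$ other variables $X_l$. It is also a function of $(X_i,X_{i'})$. By~\eqref{sub} and~\eqref{each}, its entropy is at most $\eta+O(\kappa)$.

The case $\gamma=\beta_0$ completes the verification of the hypotheses of Lemma~\ref{ring}. Part (a) of that lemma then gives $\Delta(\sigma_i(\gamma))\le O(\kappa)$ for all perturbations $\gamma\in\mathcal T$. Part (c) gives $\Delta(2)\le O(\kappa)$, and therefore
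\[
\Delta(\mu+2\lambda)\le\Delta(\mu)+\Delta(\lambda)+O(\kappa)
\]
for all matrices $\lambda,\mu$. Evaluating~\eqref{lambda} by Horner's rule shows that $\Delta(\lambda_i)\le O(N\kappa)$. By part (b) and~\eqref{tight},
\[
\Ent(\CC_1,W)\le\phi+hM/k+O(N\kappa).
\]
The range of $h$ ensures that $\min\{h,d\ell\}-h/k\ge h_0/k$. Comparison with~\eqref{lower} thus gives $M=O(N\kappa)$. This is false for large $N$, since $M=N^2\kappa$.
\end{proof}

\section{Completion of the Proof of the Main Theorem}\label{sec5}

It remains to establish Theorem~\ref{sing}. Multi--indices all of whose entries are large are considered first.

\subsection{Case A: All Blocks are Long}

\begin{lem}[Uniform coefficients]\label{uniformdigits}
Let $m\ge(d+2)\dep(\Lambda)$, and let $\zeta$ be Haar distributed in $\OO^d$. Then $a^mu(\zeta)\Lambda$ has positive depth with probability at most $3/p$.
\end{lem}

\begin{proof}
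The image of a nonzero vector $w=(w',w_0)\in\Lambda$, with $w_0\in F$, has positive valuation exactly when
\[
v(w_0)\ge1-dm\qquad\text{and}\qquad v(w'+w_0\zeta)\ge m+1.
\]
As $v(w)\le m$, this requires $v(w_0)=v(w)=:e$. The second condition then has probability $p^{-d(m+1-e)}$.

Use~\eqref{count} to bound the expected number of such vectors. Those with $e\le\delta_{d+1}$ contribute at most $\sum_{e\ge1-dm}p^{1-e-dm}=p/(p-1)$. There are at most $p^{d(d+1)\delta_1}$ others. Each of them contributes at most $p^{-d(m+1-\delta_1)}$, for a total of at most $1/p$. The expectation is thus at most $2$. A lattice of positive depth contains at least $p-1$ nonzero vectors of positive valuation, and the claim follows.
\end{proof}

\begin{prop}[Normality for long blocks]\label{long}
If $\min_in_i\ge N^{24}$, then $\PP(\dep(\Lambda_{\nn})>0)\le5\cdot2^{-N}$.
\end{prop}

\begin{proof}
Let $m=J/(d+1)$, let $m_1=m/(2(d+1)^2)$ and let $e=(d+1)m_1$. For $\gamma\in\OO^d$, let $\chi_\gamma(\Lambda)$ be $1$ if $a^mu(\gamma)\Lambda$ has positive depth, and $0$ otherwise. This function is constant on the cells of level $J$. Let $\overline\chi_\gamma$ be the average of $\chi_{\gamma'}$ over the ball $\gamma'\in\gamma+x^e\OO^d$. One has
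\[
a^mu(\gamma+x^e\zeta)=a^{m-m_1}u(\zeta)\,a^{m_1}u(\gamma)\qquad\text{and}\qquad m-m_1\ge(d+2)(s+dm_1).
\]
Lemma~\ref{uniformdigits} therefore gives $\overline\chi_\gamma(\Lambda)\le3/p$ whenever $\dep(\Lambda)\le s$.

\paragraph{$\bullet$} If $\beta\not\equiv\beta'\pmod{x^e}$, then $\chi_\beta-\overline\chi_\beta$ and $\chi_{\beta'}-\overline\chi_{\beta'}$ are orthogonal on every $K_0$--orbit. To see this, let $P$ be Haar distributed among the $d\times d$ matrices congruent to $1$ modulo $x^{e-v(\beta-\beta')}$. Since $p>d+1$, there is $c\in1+x\OO$ with $c^{d+1}=\det P$. The matrix
\[
\tau=c\cdot u(-\beta')\,\diag(P^{-1},1)\,u(\beta')
\]
lies in $K_0$ and satisfies $\chi_\gamma(\tau\Lambda)=\chi_{\beta'+P(\gamma-\beta')}(\Lambda)$ for all $\gamma$ and $\Lambda$.

The map $\gamma\mapsto\beta'+P(\gamma-\beta')$ fixes $\beta'$. It preserves the balls $\beta+x^e\OO^d$ and $\beta'+x^e\OO^d$ with their Haar measures, and it sends $\beta$ to a uniform point of the first one. Thus $\tau$ leaves $\chi_{\beta'}$, $\overline\chi_{\beta'}$ and $\overline\chi_\beta$ unchanged, while averaging over $\tau$ turns $\chi_\beta$ into $\overline\chi_\beta$. The orthogonality follows from the invariance of the Haar measure of $K_0$.

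\paragraph{$\bullet$} Let $\beta$ be the Bernoulli vector leading from $\Lambda_{\nn-m\bm1}$ to $\Lambda_{\nn}$. Two independent copies of it agree modulo $x^e$ with probability at most $2^{-e}$. The function $\EE_\beta(\chi_\beta-\overline\chi_\beta)$ therefore has mean square at most $2^{-e}$ on every $K_0$--orbit.

Let $\mathcal E$ be the set of lattices at which $\EE_\beta\chi_\beta>4/p$. By Chebyshev's inequality, its Haar probability in an orbit of depth at most $s$ is at most $p^22^{-e}\le2^{-3h_0J}$. Corollary~\ref{haar}, applied to $\nn-m\bm1$, gives $\PP(\dep(\Lambda_{\nn})>0)\le2^{-N}+4/p$.
\end{proof}

One more property is needed in order to add short blocks. Call an element of $\F_p$ \emph{large} if it has a representative between $p/4$ and $3p/4$. Call a lattice \emph{spread} if, for each of its nonzero vectors $w$ with $v(w)\ge-s$, the last coordinate of $w$ has at least $J/10$ large coefficients among those of $x^l$ with $J/4\le l<3J/4$.

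\begin{lem}[Short vectors have many large coefficients]\label{spread}
If $\min_in_i\ge N^{24}$, then $\Lambda_{\nn}$ is spread with probability at least $1-2^{-N}$.
\end{lem}

\begin{proof}
The property depends only on the cell of level $J$. By~\eqref{count}, a lattice of depth at most $s$ contains at most $p^{(d+1)(2s+1)}$ vectors $w$ with $v(w)\ge-s$. Fix a nonzero one, and let $\omega$ be Haar distributed in $K_0$. Then $\omega w$ is uniform among the vectors of valuation $v(w)\le s$. The $J/2$ coefficients in question are therefore independent and uniform, and each is large with probability at least $2/5$. By Hoeffding's inequality, fewer than $J/10$ of them are large with probability at most $e^{-J/25}$. A union bound over $w$ shows that Corollary~\ref{haar} applies.
\end{proof}

\subsection{Case B: Blocks of Arbitrary Lengths}\label{caseB}

\begin{proof}[Proof of Theorem~\ref{sing}]
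One may assume that $n_1\ge\dots\ge n_d$ and that $n_1$ is large in terms of $d$ and $\delta$.

\paragraph{$\bullet$ Choice of the scale.} Let $N_*$ be the largest multiple of $2\cdot(d+1)!$ with $N_*^{24^d}\le n_1$, and put $N_i=N_*^{24^{d-i}}$. Let $d'\ge1$ be the largest index such that $n_{d'}\ge N_{d'}^{24}$, and let $N=N_{d'}$. Then
\[
n_i\ge N^{24}\quad(i\le d'),\qquad n_i<N\quad(i>d'),\qquad|\nn|\le2^N.
\]
Put $\nn'=(n_1,\dots,n_{d'})$ and $r=|\nn|-|\nn'|\le dN$.

Choose a prime $p$ between $2^N$ and $2^{N+1}$. Reduce all coefficients modulo $p$ and divide them by $\delta$. It suffices to bound the probability that $\HH(\nn)$ is singular over $\F_p$. The setting of Section~\ref{setup} applies to $\alpha_1,\dots,\alpha_{d'}$, with $d'$ in place of $d$. By Proposition~\ref{long} and Lemma~\ref{spread}, the lattice $\Lambda_{\nn'}$ has depth $0$ and is spread, except with probability at most $6\cdot2^{-N}$. Fix $\alpha_1,\dots,\alpha_{d'}$ with these two properties. If $r=0$, then $\HH(\nn)$ is nonsingular by~\eqref{dict}. Assume therefore that $r\ge1$.

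\paragraph{$\bullet$ The kernel of the long blocks.} By~\eqref{dict}, the rows of the first $d'$ blocks of $\HH(\nn)$ are linearly independent. Their common kernel is thus a space $U$ of polynomials of dimension $r$. Let $U^+=U+tU+\dots+t^{r-1}U$, which has dimension at most $r^2$.

A nonzero $Y\in U^+$ satisfies $\deg Y<|\nn'|+2r$ and $v(\langle Y\alpha_i\rangle)>n_i-r$ for $i\le d'$. By~\eqref{tail}, $x^{|\nn'|}Y$ is then the last coordinate of a vector of $\Lambda_{\nn'}$ of valuation at least $-2r\ge-s$. Since $\Lambda_{\nn'}$ is spread, $Y$ has at least $J/10$ large coefficients.

\paragraph{$\bullet$ The short blocks.} For $i>d'$, define a random linear form on $U^+$ by $\theta_i(Y)=\sum_lY_l\,\xi_{i,l+1}$, where $Y=\sum_lY_lt^l$. These forms are independent. For $Y\ne0$, the previous step gives
\[
\left|\EE\,e^{2\pi\mathrm i\,\theta_i(Y)/p}\right|=\prod_l\left|\cos(\pi Y_l/p)\right|\le2^{-J/20}.
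\]
The family $(\theta_i)_{i>d'}$ ranges over a vector space with $2^{O(N^3)}$ elements. By Fourier inversion, it takes each value with at most twice the uniform probability.

The matrix $\HH(\nn)$ is singular exactly when the $r$ forms $Q\mapsto\theta_i(t^jQ)$, with $i>d'$ and $0\le j<n_i$, are linearly dependent on $U$. By Lemma~\ref{generic} and the Schwartz--Zippel Lemma, this has probability at most $2r/p$.

\paragraph{$\bullet$ Conclusion.} Altogether,
\[
\PP\left(\det\HH(\nn)=0\right)\le(6+2dN)\,2^{-N}\le2^{-N_*/2}.
\]
As $N_*\ge\frac12\left(|\nn|/d\right)^{24^{-d}}$, this is at most $\exp\big(-|\nn|^{25^{-d}}\big)$ when $|\nn|$ is large. Theorem~\ref{sing} is proved, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
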